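# When are concentric balls the best thermal insulator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Nahon, Nitsch and Trombetti proved that two concentric balls minimize a thermal insulation energy under volume constraints when the boundary law is $\Theta(u)=\beta u^2$. They asked whether this holds for general $\Theta$. We show that concentric balls are optimal for all volumes and all body temperatures if and only if $\sqrt\Theta$ is convex. The answer is therefore positive for Stefan–Boltzmann radiation and negative in general, even for convex laws. We also determine the equality cases and the exact condition for bodies above a given size, and we treat all $p$-Dirichlet energies.

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$. A *law* is a nondecreasing lower semicontinuous function $\Theta:[0,1]\to[0,\infty)$ with $\Theta(0)=0$. For a body $K$ at temperature $T\in(0,1]$ inside a bounded Lipschitz open set $\Omega$, put
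$$E_T(K,\Omega)=\inf\Big\{\int_\Omega|\nabla v|^p+\int_{\partial\Omega}\Theta(v)\,d\mathcal H^{n-1}:\ v\in W^{1,p}(\Omega;[0,T]),\ v=T\text{ a.e. on }K\Big\}.$$
Given $0<a\le R$, the problem is to minimize $E_T$ subject to $|K|=|B_a|$ and $|\Omega|\le|B_R|$.

As in [3], we use the relaxed energy and class
$$\mathcal E(u)=\int_{\mathbb R^n}|\nabla u|^p+\int_{J_u}\big(\Theta(u^+)+\Theta(u^-)\big)\,d\mathcal H^{n-1},$$
$$\mathcal A(a,R,T)=\{u\in SBV(\mathbb R^n;[0,T]):\ |\{u=T\}|\ge|B_a|,\ |\{u>0\}|\le|B_R|\}.$$
Here $u^-<u^+$ are the traces on the jump set $J_u$. Each competitor $v$ for an admissible pair, extended by zero, belongs to this class and has the same energy.

Write $P(r)=\mathcal H^{n-1}(\partial B_r)$ and
$$C(r,\rho)=\Big(\int_r^\rho P(s)^{-1/(p-1)}ds\Big)^{1-p}.$$
A *concentric profile* equals $t$ on $B_r$, is radial and $p$-harmonic in $B_\rho\setminus \overline B_r$ with boundary values $t$ and $l\in[0,t]$, and vanishes outside $B_\rho$. Its energy is
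$$F(r,t;\rho,l)=C(r,\rho)(t-l)^p+P(\rho)\Theta(l),$$
with the conventions $C(r,r)=\infty$ and $\infty\cdot0=0$. By lower semicontinuity, the minimum
$$V_R(r,t)=\min\{F(r,t;\rho,l):\ r\le\rho\le R,\ 0\le l\le t\}$$
is attained. Hölder's inequality along rays gives $E_T(B_a,B_\rho)=\min_lF(a,T;\rho,l)$. Hence
$$V_R(a,T)=\min_{a\le\rho\le R}E_T(B_a,B_\rho).$$
We say that *concentric balls are optimal* if $\mathcal E\ge V_R(a,T)$ on $\mathcal A(a,R,T)$.

### Previous results

Bucur, Nahon, Nitsch and Trombetti [3] studied the case $p=2$, $a=T=1$. They proved the following.

* Concentric balls are optimal for $\Theta=\beta u^2$.
* They are optimal for every law if the constraint on $|\Omega|$ is replaced by a linear penalization.
* Under a growth condition on $\Theta$, constrained minimizers exist, and they are concentric balls if the constraint on $|\Omega|$ is not saturated.
* If moreover $\Theta$ is $C^1$ near $1$, $\Theta'(1)^2<4(n-1)\Theta(1)$, and $R$ is close to $1$, then $K=\Omega=B_1$ is optimal.

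They asked whether, under reasonable hypotheses on $\Theta$, the solution of the constrained problem always consists of two concentric balls.

Acampora and Cristoforoni [1] extended the first result to $\Theta=\beta u^p$ for all $p$, with the equality case when $\beta^{1/(p-1)}>\frac{n-p}{p-1}$. Both papers use the $H$-function of Bossel and Daners [4, 7], which relies on the bulk and boundary terms having the same homogeneity. To my knowledge the question has remained open, including for radiation, and no counterexample was known. Symmetry breaking is known for a different, spectral, insulation problem [6].

### New results

For a convex law define, on $[0,1)$, the nondecreasing right-continuous function
$$Q=(\Theta'_+/p)^{1/(p-1)}.$$

**Theorem 1.** *Let $\Theta$ be any law, let $a_0\ge0$, and put $k=\frac{n-1}{(p-1)a_0}\in(0,\infty]$. The following are equivalent.*

**(i)** *$\Theta$ is convex and $Q'\ge\min\{k,\ Q^p/\Theta\}$ a.e. on $\{\Theta>0\}$.*

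**(ii)** *Concentric balls are optimal for all $T\in(0,1]$ and all $R\ge a\ge a_0$ with $a>0$.*

**(iii)** *For all such $T,a,R$ and every ball $\Omega\supset B_a$ of radius $R$, one has $E_T(B_a,\Omega)\ge V_R(a,T)$.*

*If these hold and $\Theta>0$ on $(0,1]$, then for all such $T,a,R$ every minimizer of $\mathcal E$ in $\mathcal A(a,R,T)$ is a translate of a concentric profile with inner radius $a$.*

*For $a_0=0$, condition (i) holds if and only if $\Theta^{1/p}$ is convex.*

For $p=2$, the inequality in (i) reads
$$\Theta''\ge\min\Big\{\frac{2(n-1)}{a_0},\ \frac{\Theta'^2}{2\Theta}\Big\}.$$
In the exact normalization of [3] we obtain the following.

**Theorem 2.** *Let $p=2$ and $a=T=1$.*

**(a)** *If $\sqrt\Theta$ is convex, or if $\Theta(u)-(n-1)u^2$ is convex, then concentric balls are optimal for every $R$. They give the only minimizers if $\Theta>0$ on $(0,1]$. This covers all finite sums $\sum c_ju^{\alpha_j}$ with $c_j>0$ and $\alpha_j\ge2$. In particular it covers every positive multiple of the radiation law*
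$$\tfrac15u^5+\gamma u^4+2\gamma^2u^3+2\gamma^3u^2\qquad(\gamma\ge0),$$
*with or without added convection.*

**(b)** *Let $\Theta$ be any law that is $C^2$ near $1$, with $\Theta'(1)^2>4(n-1)\Theta(1)$. For all $R>1$ close to $1$, concentric balls are optimal if $\Theta''(1)>2(n-1)$, and are not optimal if $\Theta''(1)<2(n-1)$.*

**(c)** *For $\Theta=\beta u^\alpha$, concentric balls are optimal for all $\beta>0$ and all $R$ if and only if $\alpha\ge2$. If $0<\alpha<2$ and $\beta>4(n-1)/\alpha^2$, they are optimal for all $R$ if and only if $\alpha(\alpha-1)\beta\ge2(n-1)$.*

**(d)** *If $\Theta$ is not convex, then for every large $\beta$ there is an $R$ for which concentric balls are not optimal for the law $\beta\Theta$.*

For example, the constant flux law $\Theta=\beta u$ mentioned in [3] is a counterexample whenever $\beta>4(n-1)$. We do not identify the minimizers when concentric balls fail.

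The proof keeps one idea of Bossel and Daners: a bound on the radial flux allows the isoperimetric inequality to be applied to the whole boundary of each superlevel set. We replace their $H$-function by the value function $V_R$, used as in a verification argument of optimal control. Calibrations were used for the quadratic law with a fixed body in [8].

## 2. The radial problem

A convex law is absolutely continuous on $[0,1]$. Indeed, it is continuous at $0$ by convexity, and at $1$ by monotonicity and lower semicontinuity. Also $Q>0$ wherever $\Theta>0$.

We will often use the following fact. If $g$ is the sum of a nondecreasing function and an absolutely continuous function on $[x,y]$, then
$$g(y)-g(x)\ge\int_x^yg'. \tag{1}$$
Write $\theta=\Theta^{1/p}$.

**Lemma 3.** *If (i) holds, there is $\tau\in[0,1]$ such that $\theta$ is convex on $[0,\tau]$ and $Q(t)-kt$ is nondecreasing on $[\tau,1)$. If $k=\infty$, one can take $\tau=1$. Conversely, if $\theta$ is convex, then (i) holds with $k=\infty$.*

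*Proof.* We may assume $t_0:=\max\{t:\Theta(t)=0\}<1$. On $(t_0,1)$ put
$$y=Q^p/\Theta=(\theta'_+)^{p/(p-1)}.$$
Inequality (1) applies to $\log y=p\log Q-\log\Theta$, and
$$(\log y)'=\frac pQ\,(Q'-y)\quad\text{a.e.} \tag{2}$$
If $\theta$ is convex, then $\Theta$ is convex and $y$ is nondecreasing. So (2) proves the converse statement.

Now assume (i). If $y\le k$ on $(t_0,1)$, set $\tau=1$. Otherwise $k<\infty$, and we set
$$\psi=Q^p-k\Theta,\qquad\tau=\inf\{t\in(t_0,1):\psi(t)>0\}.$$
Almost everywhere on $\{\psi>0\}\cap(t_0,1)$, condition (i) gives $Q'\ge k$, and so $\psi'=\Theta'(Q'-k)\ge0$. Suppose $\psi>0$ on $[t_1,t_2)$, where $t_0<t_1<t_2<1$. Then (1) gives $\psi(t_2)\ge\psi(t_1)>0$. Since $\psi$ is right-continuous, it follows that $\psi>0$ on all of $(\tau,1)$. Hence $Q'\ge k$ a.e. there, and $Q-kt$ is nondecreasing on $[\tau,1)$ by (1).

In either case $y\le k$ on $(t_0,\tau)$, so $Q'\ge y$ a.e. there. By (1) and (2), $\theta'_+$ is nondecreasing on $(t_0,\tau)$. Since $\theta$ is continuous, nondecreasing and zero on $[0,t_0]$, it is convex on $[0,\tau]$. ∎

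Until the end of Section 3 we assume (i), fix $R\ge a\ge a_0$ with $a>0$, and write $V=V_R$. The next lemma is the nonlinear counterpart of the bound $|\nabla u|\le\beta u$ in [3, §2].

**Lemma 4 (flux bound).** *Let $r\in[a,R]$ and $t\in(0,1)$. Suppose $V(r,t)$ is attained at $(\rho,l)$ with $\rho>r$ and $l<t$. Then the corresponding profile $U:[r,\rho]\to[l,t]$ satisfies $|U'(r)|\le Q(t)$.*

*Proof.* The flux
$$\phi=P(s)|U'(s)|^{p-1}=C(r,\rho)(t-l)^{p-1}>0$$
does not depend on $s\in[r,\rho]$. Increasing $l$ cannot decrease $F$, so
$$\phi\le P(\rho)Q(l)^{p-1}. \tag{3}$$
We first find $s\in[r,\rho]$ such that
$$|U'(s)|\le Q(U(s)),\qquad\text{and either } s=r\text{ or }U(s)\ge\tau. \tag{4}$$
If $l\ge\tau$, take $s=\rho$ and use (3).

If $l<\tau$, put $b=\min\{t,\tau\}$ and choose $s$ with $U(s)=b$. Setting the profile to zero outside $B_s$ gives another concentric profile. By optimality,
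$$\phi\,(b-l)+P(\rho)\theta(l)^p\le P(s)\theta(b)^p. \tag{5}$$
In particular $\theta(b)>0$. As $b<1$, the left derivative $m=\theta'_-(b)$ is finite. Convexity of $\theta$ on $[0,b]$ gives
$$\theta(b)\le\theta(l)+m(b-l),\qquad Q(l)^{p-1}=\theta(l)^{p-1}\theta'_+(l)\le m\,\theta(l)^{p-1}.$$
Combining these with (3) and (5), we get
$$\phi\,\theta(b)\le m\phi\,(b-l)+\phi\,\theta(l)\le m\big[\phi\,(b-l)+P(\rho)\theta(l)^p\big]\le mP(s)\theta(b)^p.$$
Hence $|U'(s)|^{p-1}\le m\theta(b)^{p-1}=\Theta'_-(b)/p\le Q(b)^{p-1}$. This proves (4).

If $s=r$ we are done. Otherwise $\tau\le U(s)<1$, so $k<\infty$. For $x\in[r,s]$,
$$-\frac d{dx}|U'(x)|=\frac{n-1}{(p-1)x}|U'(x)|\le k|U'(x)|.$$
Integrating, and then using (4) and Lemma 3, we obtain
$$|U'(r)|\le Q(U(s))+k\,(t-U(s))\le Q(t).\qquad∎$$

**Lemma 5.**

*(a) If $a\le r_1\le r\le R$ and $0\le t\le t_1\le1$, then*
$$V(r_1,t_1)\le V(r,t)+P(R)\big(\Theta(t_1)-\Theta(t)\big).$$

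*(b) Let $r\in[a,R]$, and let $\Theta$ be differentiable at $t\in(0,1)$. There is $q\in[0,Q(t)]$, positive if $\Theta(t)>0$, with the following property. If $r_h\le r$ and $r_h=r-\lambda h+o(h)$ as $h\downarrow0$, then*
$$V(r_h,t+h)\le V(r,t)+hP(r)\big[pq^{p-1}-(p-1)q^p\lambda\big]+o(h).$$

*Proof.* Let $(\rho,l)$ attain $V(r,t)$.

(a) Use the competitor $(\rho,\,l+t_1-t)$. We have $C(r_1,\rho)\le C(r,\rho)$, and convexity gives $\Theta(l+t_1-t)-\Theta(l)\le\Theta(t_1)-\Theta(t)$.

(b) We always have $V(r,t)\le P(r)\Theta(t)$. Suppose first that this inequality is strict. Then $l<t$ and $\rho>r$. Put $q=|U'(r)|$, so that $0<q\le Q(t)$ by Lemma 4. With $(\rho,l)$ fixed, $F$ is smooth near $(r,t)$, and
$$\partial_tF=pP(r)q^{p-1},\qquad\partial_rF=(p-1)P(r)q^p.$$
The claim follows from $V(r_h,t+h)\le F(r_h,t+h;\rho,l)$.

Suppose now that $V(r,t)=P(r)\Theta(t)$, and put $q=Q(t)$. Use the competitor with outer radius $r$ and outer value $t+h-q(r-r_h)$. Since $C(r_h,r)\le P(r)(r-r_h)^{1-p}$,
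$$V(r_h,t+h)\le P(r)\big[q^p(r-r_h)+\Theta\big(t+h-q(r-r_h)\big)\big].$$
As $\Theta'(t)=pq^{p-1}$, the right side equals
$$V(r,t)+hP(r)\big[q^p\lambda+pq^{p-1}(1-q\lambda)\big]+o(h),$$
which is the claimed bound. ∎

## 3. Optimality of concentric balls

### Proof of (i) ⇒ (ii)

Let $u\in\mathcal A(a,R,T)$ have finite energy. For $0\le t<T$ define $\mu(t)$ and $r(t)\in[a,R]$ by $\mu(t)=|\{u>t\}|=|B_{r(t)}|$. Put
$$f(t)=V(r(t),t),\qquad G(t)=\int_{\{u\le t\}}|\nabla u|^p,\qquad N(t)=\int_{\{u\le t\}}|\nabla u|,$$
$$S(t)=\mathcal H^{n-1}\big(\{x\in J_u:\ u^-(x)<t<u^+(x)\}\big).$$

Apply the coarea formula and the chain rule in $BV$ [2, Theorems 3.40 and 3.99] to $\min\{u,t\}\in SBV$. They give
$$\int_0^t\operatorname{Per}(\{u>s\})\,ds=|D\min\{u,t\}|(\mathbb R^n)=N(t)+\int_0^tS.$$
Therefore
$$\operatorname{Per}(\{u>t\})=N'(t)+S(t)\quad\text{for a.e. }t. \tag{6}$$

By Fubini's theorem, $\int_{J_u}(\Theta(u^+)-\Theta(u^-))\,d\mathcal H^{n-1}=\int_0^T\Theta'S$. Applying (1) to $G$, we get
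$$\mathcal E(u)\ge\int_0^T(G'+\Theta'S)\,dt+2\int_{J_u}\Theta(u^-)\,d\mathcal H^{n-1}. \tag{7}$$

The function $r(t)$ is nonincreasing, so $P(R)\Theta-f$ is nondecreasing by Lemma 5(a). Thus $f$ is differentiable a.e. and (1) applies to $-f$. Since $f(0)=0$,
$$f(t)\le\int_0^tf'\qquad(0\le t<T). \tag{8}$$

Fix $t\in(0,T)$ at which (6) holds and $\Theta,r,f,G,N$ are differentiable. Let $q=q(t)$ be given by Lemma 5(b) at $(r(t),t)$. Take $r_h=r(t+h)$ and use $\mu'=P(r)r'$. This gives
$$f'(t)\le pq^{p-1}P(r(t))+(p-1)q^p\mu'(t).$$
Next integrate Young's inequality $|\nabla u|^p\ge pq^{p-1}|\nabla u|-(p-1)q^p$ over $\{t<u\le t+h\}$. Dividing by $h$ and letting $h\downarrow0$ gives
$$G'(t)\ge pq^{p-1}N'(t)+(p-1)q^p\mu'(t).$$
Finally, $q\le Q(t)$ means that $\Theta'(t)\ge pq^{p-1}$. By (6), the measurable function $\Delta=G'+\Theta'S-f'$ therefore satisfies
$$\Delta(t)\ge p\,q(t)^{p-1}\big[\operatorname{Per}(\{u>t\})-P(r(t))\big]\ge0\quad\text{for a.e. }t. \tag{9}$$
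The last step is the isoperimetric inequality.

By (8) and Lemma 5(a), for every $t<T$,
$$\int_0^t(G'+\Theta'S)\ge\int_0^t\Delta+f(t)\ge\int_0^t\Delta+V(a,T)-P(R)\big(\Theta(T)-\Theta(t)\big).$$
Let $t\uparrow T$ and use (7):
$$\mathcal E(u)\ge V(a,T)+\int_0^T\Delta\,dt+2\int_{J_u}\Theta(u^-)\,d\mathcal H^{n-1}. \tag{10}$$
This proves (ii). ∎

### The equality case

Assume $\Theta>0$ on $(0,1]$ and $\mathcal E(u)=V(a,T)$. Then $q(t)>0$ in (9). By (9), (10) and the equality case of the isoperimetric inequality:

* $u^-=0$ at $\mathcal H^{n-1}$-a.e. point of $J_u$;
* for a.e. $t$, the set $\{u>t\}$ is an open ball $D_t$ up to a null set.

Taking increasing unions, the second statement holds for every $t\in[0,T)$. The balls are nested, and $D_0=\bigcup_{t>0}D_t$. After a translation, $D_0=B_\rho$ with $a\le\rho\le R$.

Near each point of $B_\rho$, the function $u$ is bounded below by a positive constant. Hence $\mathcal H^{n-1}(J_u\cap B_\rho)=0$, and $u\in W^{1,p}(B_\rho)$.

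Let $l=\sup\{t\in[0,T):D_t=B_\rho\}$, so that $u\ge l$ in $B_\rho$. For $l<t<T$, the ball $D_t$ is strictly contained in $B_\rho$, so $\overline D_t$ meets $\partial B_\rho$ in at most one point. Thus the trace of $u$ on $\partial B_\rho$ equals $l$. Consequently $w=(u-l)_+\in W_0^{1,p}(B_\rho)$, and
$$\mathcal E(u)=\int|\nabla w|^p+P(\rho)\Theta(l).$$

If $l=T$, then $u=T\mathbf 1_{B_\rho}$, and minimality forces $\rho=a$.

If $l<T$, the Schwarz rearrangement $w^*\in W_0^{1,p}(B_\rho)$ equals $T-l$ on $B_a$, so $\rho>a$. The Pólya–Szegő and Hölder inequalities give
$$\int|\nabla w|^p\ge\int|\nabla w^*|^p\ge C(a,\rho)(T-l)^p.$$
Both are equalities, because $\mathcal E(u)=V(a,T)\le F(a,T;\rho,l)$. So $w^*$ is the radial $p$-harmonic potential of the annulus, and $\nabla w^*\ne0$ on $\{0<w^*<T-l\}$.

The Brothers–Ziemer theorem [5] says that equality in the Pólya–Szegő inequality forces $w$ to be a translate of $w^*$, provided $\{\nabla w^*=0\}\cap\{0<w^*<\sup w\}$ is null. It applies here, and both functions have support $\overline B_\rho$. Hence $w=w^*$, and $u$ is a concentric profile with inner radius $a$. ∎

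## 4. Symmetry breaking

The implication (ii) ⇒ (iii) is immediate. For (iii) ⇒ (i) we need two constructions. Write $\langle\cdot\rangle$ for the average over $\omega\in S^{n-1}$, so that $\langle\omega_1\rangle=0$ and $\langle\omega_1^2\rangle=1/n$.

**Proposition 6.** *Let $\Theta$ be a law and $T\in(0,1]$. Suppose*
$$\Theta(T-s)=c_0-c_1s+\tfrac12c_2s^2+o(s^2)\qquad(s\downarrow0),$$
*with $c_0=\Theta(T)>0$ and $c_1>0$. Define $q>0$ by $pq^{p-1}=c_1$, and assume*
$$\frac{c_2q}{c_1}<\frac{n-1}a<\frac{(p-1)q^p}{c_0}. \tag{11}$$
*Then for all small $h>0$,*
$$E_T\big(B_a,B_{a+h}(\tfrac h2e_1)\big)<V_{a+h}(a,T).$$

*Proof.* Consider the polynomial
$$W(d)=q^p\big(|B_{a+d}|-|B_a|\big)+P(a+d)\big(c_0-c_1qd+\tfrac12c_2q^2d^2\big).$$
By (11), $W'(0)=P(a)\big[\frac{n-1}ac_0-(p-1)q^p\big]<0$.

*Step 1: concentric balls.* Let $d>0$ be small. By the midpoint rule, both $\gamma_d:=d^{p-1}C(a,a+d)$ and $(|B_{a+d}|-|B_a|)/d$ equal $P(a+d/2)+O(d^2)$. Write an optimal outer value as $T-dz$ with $z=z_d\ge0$. Then
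$$E_T(B_a,B_{a+d})=d\gamma_dz^p+P(a+d)\Theta(T-dz).$$
There is $L$ such that $\Theta(T-s)\ge c_0-Ls$ for all $s\in[0,T]$. Comparison with $z=0$ gives $\gamma_dz^p\le P(a+d)Lz$, so $z_d$ stays bounded. Hence
$$E_T(B_a,B_{a+d})=P(a+d)c_0+d\,\varphi_d(z_d)+o(d^2),$$
where
$$\varphi_d(z)=\gamma_dz^p+P(a+d)\big(-c_1z+\tfrac12c_2dz^2\big).$$
Put $\varphi_0(z)=P(a)(z^p-c_1z)$. On a bounded subset of $[0,\infty)$ we have $\varphi_0(z)-\varphi_0(q)\ge c(z-q)^2$ for some $c>0$, and $\varphi_d-\varphi_0$ has Lipschitz constant $O(d)$. Thus
$$\varphi_d(z_d)-\varphi_d(q)\ge c(z_d-q)^2-O(d)|z_d-q|\ge-O(d^2).$$
It follows that $E_T(B_a,B_{a+d})\ge W(d)-o(d^2)$. Since $E_T(B_a,B_a)=W(0)$ and $W$ decreases near $0$,
$$V_{a+h}(a,T)\ge W(h)-o(h^2). \tag{12}$$

*Step 2: eccentric balls.* Put $\varepsilon=h/2$. On $\Omega=B_{a+h}(\varepsilon e_1)\supset \overline B_a$ use the test function $v=T-q(|x|-a)_+$. Its energy is
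$$q^p\big(|B_{a+h}|-|B_a|\big)+P(a+h)\big\langle\Theta(T-q\delta)\big\rangle,$$
where
$$\delta(\omega)=|(a+h)\omega+\varepsilon e_1|-a=h+\varepsilon\omega_1+\frac{\varepsilon^2}{2a}(1-\omega_1^2)+O(h^3).$$
We have
$$\langle\delta\rangle=h+\frac{(n-1)\varepsilon^2}{2na}+O(h^3),\qquad\langle\delta^2\rangle=h^2+\frac{\varepsilon^2}n+O(h^3).$$
Therefore
$$E_T(B_a,\Omega)\le W(h)+\frac{P(a)\,q\,h^2}{8n}\Big(c_2q-\frac{n-1}ac_1\Big)+o(h^2).$$
The term in parentheses is negative by (11). Comparison with (12) finishes the proof. ∎

**Proposition 7.** *If a law $\Theta$ is not convex, there are $h>\varepsilon>0$ such that, for all large $a$,*
$$E_1\big(B_a,B_{a+h}(\varepsilon e_1)\big)<V_{a+h}(a,1).$$

*Proof.* The energy per unit area of a flat layer of thickness $d$ is
$$g(d)=\min_{0\le l\le1}\big\{d^{1-p}(1-l)^p+\Theta(l)\big\},\qquad g(0)=\Theta(1).$$
This function is nonincreasing, and locally Lipschitz on $(0,\infty)$. It is continuous at $0$, because the minimizing $l$ tends to $1$ as $d\to0$ and $\Theta$ is lower semicontinuous.

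*Step 1: a layer of variable thickness does better.* The convex envelope of $\Theta$ at $s$ is the minimum of $\lambda\Theta(s_1)+(1-\lambda)\Theta(s_2)$ over all convex combinations $s=\lambda s_1+(1-\lambda)s_2$. This minimum is attained, by lower semicontinuity.

Choose $s_0\in(0,1)$ where the envelope is less than $\Theta$, and let $\ell$ be a supporting line of the envelope at $s_0$. We obtain $s_1<s_0<s_2$ with
$$\ell\le\Theta,\qquad\ell(s_1)=\Theta(s_1),\qquad\ell(s_2)=\Theta(s_2),\qquad\ell(s_0)<\Theta(s_0).$$
The slope of $\ell$ is positive, since $\ell(s_0)<\Theta(s_0)\le\ell(s_2)$. Write it as $pq^{p-1}$ with $q>0$.

Set $\Gamma(d)=g(d)+(p-1)q^pd-\ell(1)$. For $d>0$,
$$\Gamma(d)=\min_{0\le l\le1}\Big\{\big[d^{1-p}(1-l)^p+(p-1)q^pd-pq^{p-1}(1-l)\big]+\big[\Theta(l)-\ell(l)\big]\Big\}.$$
Both brackets are nonnegative, and the first vanishes exactly when $l=1-qd$. Put $d_i=(1-s_i)/q$, so that $0\le d_2<d_0<d_1$. Then
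$$\Gamma(d_2)=\Gamma(d_1)=0<\Gamma(d_0).$$
This includes the case $d_2=0$, since $\Gamma(0)=\Theta(1)-\ell(1)$.

Let $h\in(d_2,d_1)$ be the largest maximum point of $\Gamma$ on $[d_2,d_1]$, and take $0<\varepsilon<\min\{h-d_2,d_1-h\}$. Put $\delta(\omega)=h+\varepsilon\omega_1$. Then $\langle\Gamma(\delta)\rangle<\Gamma(h)$. Since $\Gamma-g$ is affine,
$$\langle g(\delta)\rangle<g(h).$$
Consequently there is a Lipschitz function $l:S^{n-1}\to[0,1]$ with
$$I:=\big\langle\delta^{1-p}(1-l)^p+\Theta(l)\big\rangle<g(h). \tag{13}$$
To construct it, divide the range of $\omega_1$ into short intervals. On each, let $l$ be a constant that is optimal for the value of $\delta$ at the midpoint. Then interpolate linearly near the finitely many endpoints. The integrand is bounded, so the interpolation changes the average arbitrarily little.

*Step 2: large balls.* We have
$$B_{a+h}(\varepsilon e_1)=\{s\omega:0\le s<a+\delta_a(\omega)\},\qquad\delta_a=\varepsilon\omega_1+\sqrt{(a+h)^2-\varepsilon^2(1-\omega_1^2)}-a,$$
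and $\delta_a\to\delta$ in $C^1(S^{n-1})$ as $a\to\infty$. Use the test function
$$v(s\omega)=1-(1-l(\omega))\,\frac{(s-a)_+}{\delta_a(\omega)}.$$
Its tangential gradient is $O(1/a)$ and its trace is $l(\omega)$. The volume element in the layer is $a^{n-1}(1+o(1))\,ds\,d\omega$, and the outer surface element is $a^{n-1}(1+o(1))\,d\omega$, both uniformly. So the energy of $v$ is $P(a)(I+o(1))$.

On the other hand, $C(a,a+d)\ge P(a)d^{1-p}$ and $P(a+d)\ge P(a)$. Hence
$$V_{a+h}(a,1)\ge P(a)\min_{[0,h]}g=P(a)g(h).$$
The conclusion follows from (13). ∎

### Proof of (iii) ⇒ (i)

By Proposition 7, (iii) forces $\Theta$ to be convex. Suppose the inequality in (i) fails on a set of positive measure. Then $Q$ is differentiable at some $T\in(0,1)$ with $\Theta(T)>0$ and
$$0\le Q'(T)<\min\{k,\ Q(T)^p/\Theta(T)\}.$$
Choose $a>0$ so that $\frac{n-1}{(p-1)a}$ lies strictly between $Q'(T)$ and this minimum. Then $a>a_0$.

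The function $\Theta'_+=pQ^{p-1}$ is differentiable at $T$. So the expansion in Proposition 6 holds, with $q=Q(T)$ and $c_2q/c_1=(p-1)Q'(T)$. Our choice of $a$ gives (11), and Proposition 6 contradicts (iii).

The statement about $a_0=0$ is contained in Lemma 3. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** Each of the two hypotheses implies (i) with $a_0=1$. For the examples, $(\sum c_ju^{\alpha_j})^{1/2}$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex.

**(b)** For $p=2$ and $a=T=1$, condition (11) reads
$$\frac{\Theta''(1)}2<n-1<\frac{\Theta'(1)^2}{4\Theta(1)}.$$
Proposition 6 therefore gives the negative statement.

Now suppose $\Theta''(1)>2(n-1)$. Choose $\tau\in(0,1)$ such that $\Theta$ is $C^2$ near $[\tau,1]$, with $\Theta>0$, $\Theta'>0$ and $\Theta''\ge2(n-1)$ there.

We use the truncation proposition of [3, §5]. It states that, for a dimensional constant $C_n$, if
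$$\tau+C_n\Theta(1)\Theta(\tau)^{-1/2}\big(|B_R|-|B_1|\big)^{1/(2n)}<1,$$
then each $u\in\mathcal A(1,R,1)$ has a level $t\in(\tau,1)$ with $\mathcal E(u\mathbf 1_{\{u>t\}})\le\mathcal E(u)$. So for $R$ close to $1$ it suffices to consider $u$ with values in $\{0\}\cup[\tau,1]$.

Extend $\sqrt\Theta|_{[\tau,1]}$ to the left by its tangent line at $\tau$, down to the zero $t_*$ of that line, which may be negative. Call the extension $\tilde\theta$, and set $\tilde\Theta(s)=\tilde\theta(s+t_*)^2$ on $[0,1-t_*]$. This law is $C^1$ and convex. It satisfies $\tilde\Theta''=\tilde\Theta'^2/(2\tilde\Theta)$ on the lower piece and $\tilde\Theta''\ge2(n-1)$ on the upper piece. The length of the temperature interval played no role in Sections 2 and 3, so (ii) holds for $\tilde\Theta$ with $a_0=1$.

The $\tilde\Theta$-energy of $(u-t_*)\mathbf 1_{\{u>0\}}$ equals $\mathcal E(u)$. Thus $\mathcal E(u)$ is at least the energy of an optimal concentric profile for $\tilde\Theta$ with inner value $1-t_*$. The temperature drop $\eta$ across the annulus of that profile satisfies
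$$C(1,R)\,\eta^2\le P(1)\Theta(1),$$
so $\eta<1-\tau$ when $R$ is close to $1$. Adding $t_*$ on its support then gives a concentric profile for $\Theta$ with the same energy. Hence $\mathcal E(u)\ge V_R(1,1)$.

**(c)** For $\alpha\ge2$, apply (a). Let $0<\alpha<2$. The condition $\beta>4(n-1)/\alpha^2$ is exactly $\Theta'(1)^2>4(n-1)\Theta(1)$.

* If $\alpha(\alpha-1)\beta<2(n-1)$, then (b) shows that concentric balls fail for $R$ close to $1$. This case occurs for $\beta$ slightly above $4(n-1)/\alpha^2$, because $4(\alpha-1)/\alpha<2$.
* If $\alpha(\alpha-1)\beta\ge2(n-1)$, then $\Theta''=\alpha(\alpha-1)\beta u^{\alpha-2}\ge2(n-1)$ on $(0,1]$, and (a) applies.

**(d)** Apply Proposition 7 with $a=\beta$, together with the scaling identity $\mathcal E_\Theta(u(\cdot/a))=a^{n-2}\mathcal E_{a\Theta}(u)$. ∎

**Remark.** For convection, the optimal outer radius is always $1$ or $R$ [3]. This is false for radiation. Take $n=3$, $p=2$ and $\Theta=\beta u^5$ with $\beta\ge1$. Then
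$$\frac{E_1(B_1,B_\rho)}{4\pi}=\min_{0\le l\le1}\Big\{\frac\rho{\rho-1}(1-l)^2+\beta\rho^2l^5\Big\}.$$
This equals $\beta\ge1$ at $\rho=1$ and tends to $1$ as $\rho\to\infty$. The choice $l=1/\rho$ gives $1-\rho^{-1}+\beta\rho^{-3}$, which is less than $1$ for large $\rho$. So for large $R$, every minimizer has outer radius strictly between $1$ and $R$.

## References

1. P. Acampora, E. Cristoforoni, *An isoperimetric result for an energy related to the $p$-capacity*, arXiv:2207.14582.
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
3. D. Bucur, M. Nahon, C. Nitsch, C. Trombetti, *Shape optimization of a thermal insulation problem*, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2112.07300.
4. M.-H. Bossel, *Membranes élastiquement liées: extension du théorème de Rayleigh–Faber–Krahn et de l'inégalité de Cheeger*, C. R. Acad. Sci. Paris Sér. I 302 (1986), 47–50.
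5. J. E. Brothers, W. P. Ziemer, *Minimal rearrangements of Sobolev functions*, J. Reine Angew. Math. 384 (1988), 153–179.
6. D. Bucur, G. Buttazzo, C. Nitsch, *Symmetry breaking for a problem in optimal insulation*, J. Math. Pures Appl. 107 (2017), 451–463.
7. D. Daners, *A Faber–Krahn inequality for Robin problems in any space dimension*, Math. Ann. 335 (2006), 767–785.
8. C. Labourie, E. Milakis, *The calibration method for the thermal insulation functional*, arXiv:2106.04955.
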